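\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage[T1]{fontenc}

\def\eps{{\varepsilon}}
\def\R{\mathbb{R}}
\def\PP{\mathcal{P}}
\def\HH{\mathcal{H}}
\def\Ch{\widehat{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\title[A short proof of the dissociating limit in DFT]{A short proof of the dissociating limit in Density Functional Theory with Coulomb transport cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouchitt\'e, Buttazzo, Champion and De Pascale computed the bond dissociating limit of the two-electron energy in Density Functional Theory with Strongly Correlated Electrons. The $\Gamma$-limit is a sum of one-nucleus energies with fractional numbers of electrons. We give a short and self-contained proof of their theorem. It rests on Hardy's inequality and on an elementary additivity estimate for the partial transport cost, valid for measures whose supports may overlap. With one more lemma the same proof gives the limit for three electrons.
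\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

When the nuclei of a molecule are pulled apart, a good model should predict that the energy splits into atomic contributions. In Density Functional Theory with Strongly Correlated Electrons, a system of $N$ electrons is described by a probability $\rho$ on $\R^3$. Given $M$ nuclei at distinct points $X_k$, with charges $Z_k>0$, and a constant $b\ge0$, the rescaled energy is
\be\label{Geps}
G_\eps(\rho)=\eps^2T(\rho)+\eps bC(\rho)-\eps U(\rho).
\ee
Its three terms are the following.
\begin{itemize}
\item The {\it kinetic energy} is $T(\rho)=\int|\nabla\sqrt\rho|^2\,dx$.
\item The {\it correlation term} is
$$C(\rho)=\inf_P\int c\,dP,\qquad c(x_1,\dots,x_N)=\sum_{i<j}\frac1{|x_i-x_j|},$$
where $P$ runs over the non-negative measures on $(\R^3)^N$ with all marginals equal to $\rho$. This makes sense whatever the total mass $\|\rho\|$ is.
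\item The {\it potential term} is
$$U(\rho)=\sum_{k=1}^MZ_kU_{X_k}(\rho),\qquad U_X(\rho)=\int\frac{d\rho(x)}{|x-X|}.$$
\end{itemize}
A dilation turns $G_\eps$ into $G_1$ with nuclei at $X_k/\eps$, so dissociation corresponds to $\eps\to0$.

The transport formulation of the correlation term comes from \cite{bdpgg12,cfk13}, and the dissociation of the molecule $H_2$ was treated in \cite{cfm14}. For $N=2$ and any number of nuclei, Bouchitt\'e, Buttazzo, Champion and De Pascale proved in \cite[Theorems 5.2 and 5.7]{bbcd18} that $G_\eps$ $\Gamma$-converges, on the set of subprobabilities, to
\be\label{G}
G(\rho)=\sum_{k=1}^Mg_b\big(Z_k,\rho(\{X_k\})\big).
\ee
Here $g_b(Z,\alpha)$ is the least energy of a mass $\alpha$ around a single nucleus, the repulsion being measured by a partial transport cost $\Ch$ (see Definitions \ref{dC} and \ref{dg}). Our goal is a short proof of this result, stated below as Theorem \ref{main}.

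The proof in \cite{bbcd18} goes through several reductions. A surgery on optimal plans (Lemma 5.1 there) and a density argument show that the limit only sees the atoms at the nuclei. A second surgery produces compactly supported almost minimizers for $g_b$ (Proposition 5.5). An exchange argument then describes the optimal plans of a measure carried by small distant balls (Lemma 5.6). In \cite{bbcd25} the same authors obtain \eqref{G} for abstract energies. Among their hypotheses are the superadditivity and the subadditivity of the correlation term, up to an error, on measures with separated supports. For the two-electron transport cost, they refer to \cite{bbcd18} for the verification of the hypotheses.

We share with \cite{bbcd25} the point of view of additivity, but we do not separate the supports. Two explicit competitors give
\be\label{keyintro}
0\le\Ch(\sigma+\tau)-\Ch(\sigma)-\Ch(\tau)\le K\iint\frac{d\sigma(x)\,d\tau(y)}{|x-y|}
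\ee
whenever the terms are finite, with $K$ depending only on the two masses. The first inequality yields the lower bound for $G_\eps$ after a single cut-off. In the second one the error is controlled by the kinetic energy, through Hardy's inequality. We can therefore write down a recovery family for an arbitrary subprobability at once, and none of the reductions above is needed. In particular we never use an optimal plan, nor any semicontinuity property of the cost.

The ingredients have precedents. Our first competitor is a weighted form of the inclusion-exclusion argument in \cite[Proposition 2.5]{bbcd18}, and product plans also appear in \cite[Lemma 5.1]{bbcd18}. The second inequality in \eqref{keyintro} is the analogue, for a bounded number of particles, of an inequality of Lewin, Lieb and Seiringer for the grand-canonical cost \cite[(3.2)]{lls18}. The kinetic energy is localized by the classical IMS formula \cite{cfks}.

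The paper is organized as follows. Section \ref{scost} proves \eqref{keyintro}. Section \ref{sbasic} recalls the classical inequalities we need and shows that $g_b(Z,\cdot)$ is continuous. Section \ref{stwo} completes the proof of the theorem. Section \ref{sthree} is a supplement: it extends the result to $N=3$, a case left open in \cite{bbcd18,bbcd25}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results on the correlation term}\label{scost}

Until the end of Section \ref{stwo} we take $N=2$. We write $\PP$ for the Borel probabilities on $\R^3$ and $\PP^-$ for the subprobabilities. The set $\PP^-$ is compact and metrizable for the weak* convergence $\weak$, in duality with $C_0(\R^3)$. We set
$$I(\sigma,\tau)=\iint\frac{d\sigma(x)\,d\tau(y)}{|x-y|}.$$

\begin{defi}\label{dC}
The partial transport cost of $\rho\in\PP^-$ is
$$\Ch(\rho)=\inf\big\{C(\mu)\ :\ 0\le\mu\le\rho,\ \|\mu\|=(2\|\rho\|-1)_+\big\}.$$
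\end{defi}

This is the quantity denoted by $C(\rho,2\|\rho\|-1)$ in \cite{bbcd18}. It equals $C(\rho)$ when $\|\rho\|=1$ and vanishes when $\|\rho\|\le1/2$. We call {\it partial plan} for $\rho$ a symmetric non-negative measure $P$ on $\R^3\times\R^3$ whose marginal is at most $\rho$ and whose mass is at least $2\|\rho\|-1$. Then
$$\Ch(\rho)=\inf\Big\{\int c\,dP\ :\ P\text{ is a partial plan for }\rho\Big\}.$$
Indeed, symmetrizing a plan preserves its cost, and multiplying a partial plan by a constant in $[0,1]$ brings its mass down to $(2\|\rho\|-1)_+$ without increasing the cost.

If $P$ is a partial plan for $\rho$, then $tP$ is one for $t\rho$ when $0<t\le1$. Moreover $\rho\otimes\rho$ is a partial plan for $\rho$, since $\|\rho\|^2\ge2\|\rho\|-1$. Hence
\be\label{easy}
\Ch(t\rho)\le t\,\Ch(\rho)\quad(0<t\le1),\qquad\Ch(\rho)\le I(\rho,\rho).
\ee

\begin{lemm}[Additivity]\label{key}
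Let $\sigma_0,\dots,\sigma_m$ be non-negative measures whose sum belongs to $\PP^-$. Then
\be\label{add}
\sum_k\Ch(\sigma_k)\le\Ch\Big(\sum_k\sigma_k\Big)\le\sum_k\Ch(\sigma_k)+K\sum_{k<l}I(\sigma_k,\sigma_l),
\ee
where the finite constant $K$ depends only on the masses $\|\sigma_0\|,\dots,\|\sigma_m\|$.
\end{lemm}

\begin{proof}
By induction and the bilinearity of $I$, it suffices to treat two measures $\sigma$ and $\tau$, with masses $s\ge t>0$. Since $t\le1/2$ we have $\Ch(\tau)=0$. Put $\rho=\sigma+\tau$.

Let $P$ be a partial plan for $\rho$, and write $\sigma=\theta\rho$ with $\theta:\R^3\to[0,1]$ Borel. The symmetric measure $P'=\theta(x)\theta(y)P$ has marginal at most $\sigma$. From $1-\theta(x)\theta(y)\le(1-\theta(x))+(1-\theta(y))$ we get
$$\|P'\|\ge\|P\|-2\int(1-\theta)\,d\rho=\|P\|-2t\ge2s-1.$$
Thus $P'$ is a partial plan for $\sigma$. As $P'\le P$, we obtain $\Ch(\sigma)\le\Ch(\rho)$.

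Now let $P$ be a partial plan for $\sigma$ of mass $(2s-1)_+$, with marginal $\mu$. The unused part $\nu=\sigma-\mu$ has mass $\min\{s,1-s\}\ge t$, so there is room to pair it with $\tau$. The symmetric measure
$$P''=P+\frac{\nu\otimes\tau+\tau\otimes\nu}{\|\nu\|}$$
has marginal $\mu+t\nu/\|\nu\|+\tau\le\rho$ and mass $\|P\|+2t\ge2\|\rho\|-1$. It is therefore a partial plan for $\rho$, and we obtain $\Ch(\rho)\le\Ch(\sigma)+\frac2tI(\sigma,\tau)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic inequalities and the energy of one nucleus}\label{sbasic}

Let $\HH$ be the set of $\sigma\in\PP^-$ having a density with $\sqrt\sigma\in H^1(\R^3)$. The functional $G_\eps$ is given by \eqref{Geps} on $\PP\cap\HH$ and is $+\infty$ elsewhere on $\PP^-$.

We quote two classical facts, the convexity inequality for gradients \cite[Theorem 7.8]{ll} and Hardy's inequality \cite[Section X.2]{rs}. For densities $\sigma,\tau$ with square roots in $H^1(\R^3)$, and $y\in\R^3$, they read
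\be\label{classical}
T(\sigma+\tau)\le T(\sigma)+T(\tau),\qquad\int\frac{d\sigma(x)}{|x-y|^2}\le4T(\sigma).
\ee
Let $\sigma\in\HH$ and $\tau\in\PP^-$. Hardy's inequality gives $\int c^2\,d(\sigma\otimes\tau)\le4T(\sigma)$. By Cauchy--Schwarz, for every Borel set $A\subset\R^3\times\R^3$,
\be\label{hardy}
\int_Ac\,d(\sigma\otimes\tau)\le2\sqrt{T(\sigma)\,(\sigma\otimes\tau)(A)},\qquad\text{so}\qquad I(\sigma,\tau)\le2\sqrt{T(\sigma)\|\sigma\|}.
\ee
In particular $U_X(\sigma)=I(\sigma,\delta_X)$ and, by \eqref{easy}, $\Ch(\sigma)$ are finite on $\HH$.

Let $h_a(x)=(2\pi a)^{-3/2}e^{-|x|^2/(2a)}$ for $a>0$, so that $T(h_a)=3/(4a)$. For $\eta\in\PP^-$, Cauchy--Schwarz gives $|\eta*\nabla h_a|^2\le(\eta*h_a)\,\big(\eta*(|\nabla h_a|^2/h_a)\big)$, whence
\be\label{gauss}
T(\eta*h_a)\le\|\eta\|\,T(h_a)\le1/a.
\ee

\begin{defi}\label{dg}
For $Z>0$, $\sigma\in\HH$ and $\alpha\in[0,1]$ we set
$$E_Z(\sigma)=T(\sigma)+b\,\Ch(\sigma)-ZU_0(\sigma),\qquad g_b(Z,\alpha)=\inf\big\{E_Z(\sigma)\ :\ \sigma\in\HH,\ \|\sigma\|=\alpha\big\}.$$
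\end{defi}

\begin{lemm}\label{lip}
The function $g=g_b(Z,\cdot)$ is finite, and for $0\le\alpha<\beta\le1$
$$g(\beta)\le g(\alpha)\le g(\beta)+Z^2(\beta-\alpha).$$
\end{lemm}

\begin{proof}
By \eqref{hardy} we have $E_Z(\sigma)\ge T(\sigma)-2Z\sqrt{T(\sigma)\|\sigma\|}\ge-Z^2\|\sigma\|$, so $g$ is finite and $g(\beta)\ge-Z^2\beta$. By \eqref{easy} we have $E_Z(t\sigma)\le tE_Z(\sigma)$ for $t\in[0,1]$. Hence
$$g(\alpha)\le\frac\alpha\beta\,g(\beta)\le g(\beta)+Z^2(\beta-\alpha).$$
Next, let $\sigma\in\HH$ have mass $\alpha$ and put $\tau=(\beta-\alpha)h_a$. Then \eqref{easy}, \eqref{add} and \eqref{classical} give
$$g(\beta)\le E_Z(\sigma+\tau)\le E_Z(\sigma)+T(\tau)+bI(\tau,\tau)+bKI(\tau,\sigma),$$
with $K$ independent of $a$. By \eqref{hardy} and \eqref{gauss}, the last three terms tend to $0$ as $a\to\infty$. Thus $g(\beta)\le g(\alpha)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
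\section{The dissociating limit for $N=2$}\label{stwo}

\begin{theo}\label{main}
Let $N=2$, $M\ge1$ and $b\ge0$. As $\eps\to0$, the functionals $G_\eps$ $\Gamma$-converge on $\PP^-$ to the functional $G$ in \eqref{G}. That is, for every $\rho\in\PP^-$:
\begin{itemize}
\item[(i)] if $\rho_\eps\weak\rho$, then $\liminf_{\eps\to0}G_\eps(\rho_\eps)\ge G(\rho)$;
\item[(ii)] there are probabilities $\rho_\eps\weak\rho$ with $\limsup_{\eps\to0}G_\eps(\rho_\eps)\le G(\rho)$.
\end{itemize}
\end{theo}

\begin{proof}
For $\sigma\in\HH$ set
$$E_k^\eps(\sigma)=\eps^2T(\sigma)+\eps b\,\Ch(\sigma)-\eps Z_kU_{X_k}(\sigma).$$
The push-forward $S_k^\eps$ by $x\mapsto X_k+\eps x$ is a mass-preserving bijection of $\HH$. It multiplies $T$ by $\eps^{-2}$ and $\Ch$ by $\eps^{-1}$, and $U_{X_k}(S_k^\eps\sigma)=\eps^{-1}U_0(\sigma)$. Therefore, for all $\sigma\in\HH$,
\be\label{scale}
E_k^\eps(S_k^\eps\sigma)=E_{Z_k}(\sigma)\qquad\text{and}\qquad E_k^\eps(\sigma)\ge g_b(Z_k,\|\sigma\|).
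\ee

\medskip\noindent{\it Proof of} (i). We may assume $\rho_\eps\in\PP\cap\HH$. Take $\delta>0$ such that the balls $B(X_k,2\delta)$ are disjoint, and $\chi_k\in C_c^\infty(B(X_k,2\delta))$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $B(X_k,\delta)$. Expanding the square and integrating by parts gives the IMS formula
$$T(\chi_k^2\rho_\eps)=\int\chi_k^2\,|\nabla\sqrt{\rho_\eps}|^2\,dx-\int\chi_k\Delta\chi_k\,d\rho_\eps.$$
With $K_\delta=\max_k\|\Delta\chi_k\|_\infty$ we then have
$$\sum_kT(\chi_k^2\rho_\eps)\le T(\rho_\eps)+K_\delta,\qquad\sum_k\Ch(\chi_k^2\rho_\eps)\le C(\rho_\eps),\qquad U_{X_k}(\rho_\eps)\le U_{X_k}(\chi_k^2\rho_\eps)+\frac1\delta.$$
The middle inequality comes from \eqref{add}, applied to the measures $\chi_k^2\rho_\eps$ and $(1-\sum_k\chi_k^2)\rho_\eps$. Adding up and using \eqref{scale}, we find
$$G_\eps(\rho_\eps)+\eps^2K_\delta+\frac\eps\delta\sum_kZ_k\ \ge\ \sum_kE_k^\eps(\chi_k^2\rho_\eps)\ \ge\ \sum_kg_b\Big(Z_k,\int\chi_k^2\,d\rho_\eps\Big).$$
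Now $\int\chi_k^2\,d\rho_\eps\to\int\chi_k^2\,d\rho$ as $\eps\to0$, and $\int\chi_k^2\,d\rho\to\rho(\{X_k\})$ as $\delta\to0$. Since $g_b(Z_k,\cdot)$ is continuous by Lemma \ref{lip}, (i) follows.

\medskip\noindent{\it Proof of} (ii). Write $\rho=\sum_{k=1}^M\alpha_k\delta_{X_k}+\rho^\perp$ with $\alpha_k=\rho(\{X_k\})$. Fix $\lambda>0$ and choose $\sigma_k\in\HH$ of mass $\alpha_k$ such that $\sum_{k=1}^ME_{Z_k}(\sigma_k)\le G(\rho)+\lambda$. Take points $Y_\eps$ with $|Y_\eps|\to\infty$ and define
$$\sigma_0^\eps=\big(\rho^\perp+(1-\|\rho\|)\delta_{Y_\eps}\big)*h_\eps,\qquad\sigma_k^\eps=S_k^\eps\sigma_k\quad(k\ge1),\qquad\rho_\eps=\sum_{k=0}^M\sigma_k^\eps.$$
Then $\rho_\eps$ is a probability. Moreover $\sigma_0^\eps\weak\rho^\perp$ and $\sigma_k^\eps\weak\alpha_k\delta_{X_k}$ for $k\ge1$, so $\rho_\eps\weak\rho$. We bound $T(\rho_\eps)$ by \eqref{classical} and $C(\rho_\eps)$ by \eqref{add} and \eqref{easy}, and we use $U_{X_k}(\rho_\eps)\ge U_{X_k}(\sigma_k^\eps)$. In view of \eqref{scale}, this gives
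$$G_\eps(\rho_\eps)\le\sum_{k=1}^ME_{Z_k}(\sigma_k)+\eps^2T(\sigma_0^\eps)+\eps bI(\sigma_0^\eps,\sigma_0^\eps)+\eps bK\sum_{0\le k<l\le M}I(\sigma_k^\eps,\sigma_l^\eps).$$
The constant $K$ does not depend on $\eps$, because the masses do not.

We check that all terms after the first sum tend to $0$. By \eqref{gauss} and \eqref{hardy},
$$\eps^2T(\sigma_0^\eps)\le\eps,\qquad\eps I(\sigma_0^\eps,\sigma_l^\eps)\le2\sqrt\eps\quad(0\le l\le M).$$
For $1\le k<l$, put $r=|X_k-X_l|/2$ and $A=\{(x,y):|x-y|<r\}$. Then
$$(\sigma_k^\eps\otimes\sigma_l^\eps)(A)\le(\sigma_k\otimes\sigma_l)\big(\{|x-y|>r/\eps\}\big)\to0.$$
Since $c\le1/r$ outside $A$ and $\eps^2T(\sigma_k^\eps)=T(\sigma_k)$, inequality \eqref{hardy} yields
$$\eps I(\sigma_k^\eps,\sigma_l^\eps)\le\frac\eps r+2\sqrt{T(\sigma_k)\,(\sigma_k^\eps\otimes\sigma_l^\eps)(A)}\to0.$$
Hence $\limsup_{\eps\to0}G_\eps(\rho_\eps)\le G(\rho)+\lambda$. As $\PP^-$ is metrizable, a diagonal choice $\lambda\to0$ gives (ii).
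\end{proof}

\begin{rema}
The description of the minimizers in \cite[Theorem 5.9]{bbcd18} follows as it does there. The lowest eigenvalue of $-\Delta-Z/|x|$ is $-Z^2/4$, and $\Ch$ vanishes up to mass $1/2$. So $g_b(Z,\alpha)=-Z^2\alpha/4$ for $\alpha\le1/2$. If $M\ge2$ and $\sum_k\alpha_k<1$, then some $\alpha_j$ is less than $1/2$, and increasing it slightly lowers $\sum_kg_b(Z_k,\alpha_k)$. For $M\ge2$, every minimizer of $G$ is thus a probability carried by the nuclei.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of more electrons}\label{sthree}

\subsection{The special case $N=3$}

A {\it configuration} is an unordered list $S$ of at most three points of $\R^3$, with repetitions allowed. We write $|S|$ for its size and $c(S)$ for the sum of $1/|x-y|$ over its unordered pairs. A random configuration {\it represents} $\rho\in\PP^-$ if $\mathbb E\sum_{x\in S}\delta_x=3\rho$. For $N=3$ we replace Definition \ref{dC} by
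\be\label{C3}
\Ch(\rho)=\inf\big\{\mathbb E\,c(S)\ :\ S\text{ represents }\rho\big\}.
\ee
This is the stratification formula of \cite{bbcd19} for the weak* relaxation of $C$, an identification we shall not need.

\begin{lemm}\label{key3}
The cost \eqref{C3} equals $C$ on $\PP$. It satisfies \eqref{add}, and also \eqref{easy} with $3I(\rho,\rho)$ in place of $I(\rho,\rho)$.
\end{lemm}

\begin{proof}
If $S$ represents a probability $\rho$, then $|S|=3$ almost surely, and listing its points in random order gives a plan with marginals $\rho$. Conversely, every such plan gives a configuration representing $\rho$. Hence $\Ch=C$ on $\PP$.

For the first inequality in \eqref{easy}, replace $S$ by the empty configuration with probability $1-t$. For the second, make three independent trials, each giving a point in $B$ with probability $\rho(B)$, for every Borel set $B$, and no point with probability $1-\|\rho\|$.

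For \eqref{add} it again suffices to treat two measures $\sigma,\tau$, of masses $s,t$. Write $\sigma=\theta(\sigma+\tau)$ and let $S$ represent $\sigma+\tau$. Mark each point $x$ of $S$ with probability $\theta(x)$. The marked points represent $\sigma$, the others represent $\tau$, and the two costs add up to at most $c(S)$. This proves the lower bound.

For the upper bound, we first show that in \eqref{C3} the size $|S|$ may be restricted to two consecutive values. The exchange we use follows an idea of Di Marino, Lewin and Nenna \cite{dmln22}. Write the law of $S$ as $\sum_{n=0}^3p_nQ_n$, where $Q_n$ is a probability on configurations of size $n$. Perform the following operation for $(i,j)=(0,3)$, then $(0,2)$, then $(1,3)$, each time on the current law. Draw independent configurations from $Q_i$ and $Q_j$, move one point from the larger to the smaller, and call $Q',Q''$ the laws of the two results. With $q=\min\{p_i,p_j\}$, replace the part $q(Q_i+Q_j)$ of the law by $q(Q'+Q'')$.

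This does not change the represented measure. When $i=0$, moving any point does not increase the cost. When the configurations are $\{y\}$ and $\{x_1,x_2,x_3\}$, we move a point farthest from $y$, say $x_1$, breaking ties at random. Then $|x_1-x_m|\le2|x_1-y|$ for $m=2,3$, so
$$\frac1{|x_1-y|}\le\frac1{|x_1-x_2|}+\frac1{|x_1-x_3|}$$
and again the cost does not increase. After the three operations we have $p_0p_3=p_0p_2=p_1p_3=0$, as desired. The law of $|S|$ is then determined by its mean.

Let $S$ and $S'$ be of this kind and represent $\sigma$ and $\tau$. With $\xi$ uniform on $[0,1)$, set
$$n=\lfloor3s+\xi\rfloor,\qquad n'=\lfloor3s+3t+\xi\rfloor-n.$$
Each of these variables takes at most two consecutive values, and their means are $3s$ and $3t$. So they have the laws of $|S|$ and $|S'|$, and in addition $n+n'\le3$. Given $(n,n')$, draw $S$ and $S'$ independently from their laws conditioned on these sizes. Their union is a configuration representing $\sigma+\tau$.

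Let $p$ be the smallest non-zero probability occurring in the laws of $n$ and $n'$. It depends only on $s$ and $t$. The conditional mean counting measures of $S$ and $S'$ are at most $3\sigma/p$ and $3\tau/p$. The union therefore has mean cost at most $\mathbb E\,c(S)+\mathbb E\,c(S')+9p^{-2}I(\sigma,\tau)$, which proves the upper bound.
\end{proof}

\begin{theo}
Theorem \ref{main} holds for $N=3$, with $g_b$ given by Definition \ref{dg} and \eqref{C3}.
\end{theo}

\begin{proof}
The cost \eqref{C3} is invariant under translations and is divided by $\eps$ under the push-forward by $x\mapsto\eps x$. Apart from this, the proofs of Lemma \ref{lip} and Theorem \ref{main} use only the properties of $\Ch$ listed in Lemma \ref{key3}. The extra factor $3$ multiplies terms that tend to $0$.
\end{proof}

\subsection{Perspectives}

For $N\ge4$ the reduction to two consecutive sizes is no longer possible in general. There is a measure on six points for which a mixture of two and four particles costs strictly less than any state with three particles \cite{dmln22,dmln24}. This example does not disprove \eqref{G}, and our argument does not decide whether the formula holds for $N\ge4$.

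\end{document}
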